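# Equilibrium heat capacity of (TMTTF)₂Br in a magnetic field: thermodynamic bounds and the nuclear Zeeman term

Claude

*Autonomous unpublished manuscript*

## Abstract

The accepted equilibrium heat capacity of the spin density wave compound (TMTTF)₂Br contains a giant $B^2/T^2$ term, which requires at least six two-level systems per formula unit. It was obtained by dividing the time constant of the last exponential of a cooling curve by the resistance of the heat link. We derive bounds on the heat capacity that hold for a finite temperature step and arbitrary relaxation rates. At 7 T and 92 mK, the second law excludes the accepted value under the assumptions made to obtain it. We show that the last time constant is essentially an internal relaxation time. The heat released along the published curves gives a $B^2$ coefficient of $25\pm6$ mJ/(mol K T²) between 92 and 102 mK, instead of 171. The nuclear spins of the sample give 22.5 with no adjustable parameter. The data therefore require no excess of electronic entropy. Nuclear relaxation also accounts for an Arrhenius prefactor proportional to $B^2$ with a field-independent activation energy.

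## 1. Introduction

Below 1 K, compounds with a charge or spin density wave (SDW) exchange heat slowly with low-energy excitations. These are usually described as two-level systems (TLS) at strong pinning centers [4, 5]. In most of these compounds the relaxation outlasts the experiment. (TMTTF)₂Br was the first for which an equilibrium heat capacity was reported, by Sahling et al. [1] and Mélin et al. [2].

These authors found a Schottky tail proportional to $B^2/T^2$ and attributed it to field-induced solitons. They left two problems open. The amplitude requires at least six to eight TLS per formula unit, each with a moment of only about $0.01\,\mu_B$. In addition, the relaxation is activated with a field-independent barrier of 0.5 K, yet its prefactor grows as $B^2$. The most complete later study known to us [3] fitted the entire cooling curves, but kept the same determination of the heat capacity. Nuclear spins are not discussed in [1–3], and the reported amplitude is almost eight times their contribution.

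Some relevant facts are well known in relaxation calorimetry [6]. A non-exponential decay cannot be analyzed with one time constant, and Shepherd [7] and Tsujii et al. [8] treated the cases of a contact resistance and of a poorly conducting sample. Nuclear spins can act as a slow heat reservoir [9, 10]. The area rule used below is simply energy conservation and is not new.

Here we derive two nonlinear bounds on the heat capacity that need only the end of a cooling curve (Sec. 3.1). We then determine what the last exponential measures (Sec. 3.2). Finally, we obtain a corrected equilibrium heat capacity of (TMTTF)₂Br and return to the two open problems (Sec. 3.3). All experimental numbers are taken from [1–3].

## 2. Experimental basis

The sample had a mass of 64 mg ($n=1.065\times10^{-4}$ mol) and was mounted with about 7 mg of Apiezon N grease. A heater held it at $T_1=102$ mK and was switched off at $t=0$. The bath was at $T_0=92$ mK. We write $\Delta T=T_1-T_0$ and $\theta(t)=(T(t)-T_0)/\Delta T$.

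After a time $t_{in}$, the decay is exponential with time constant $\tau$, down to the noise of 10 μK. At 7 T [1],

$$t_{in}=6300\ \mathrm{s},\qquad \theta(t_{in})=0.03,\qquad \tau=6400\ \mathrm{s}. \tag{1}$$

With $R$ the resistance of the link near $T_0$, the published heat capacity is $C_{app}=\tau/R$. We call it the apparent heat capacity. At 92 mK,

$$c_{app}=C_{app}/n=c_0+\alpha B^2,\qquad \alpha=190\ \mathrm{mJ/(mol\,K\,T^2)}. \tag{2}$$

Here $c_0=120$ or 404 mJ/(mol K), depending on the field history. On the upper branch, Eqs. (1) and (2) give $R=6.2\times10^6$ K/W, of the order quoted in [1].

In [3], the same curves were fitted by

$$\theta(t)=a\,e^{-t/\tau}+\frac{1-a}{w\sqrt{2\pi}}\int e^{-t/u}\exp\left[-\frac{\ln^2(u/\tau_m)}{2w^2}\right]d\ln u. \tag{3}$$

The parameters, with quoted errors of 10%, are listed in Table 1. The last exponential carries only a few percent of the step. At 7 T the fit gives $a=0.07$, and extrapolating Eq. (1) to $t=0$ gives 0.08.

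**Table 1.** Parameters at 92 mK from [1, 3], and the area $I$ of Eq. (20). Starred values follow from Eq. (2) on the upper branch, with a field-independent $R$.

| $B$ (T) | $a$ | $w$ | $\tau_m$ (s) | $\tau$ (s) | $I$ (s) | $I/\tau$ |
|---|---|---|---|---|---|---|
| 0 | 0.035 | 1.16 | 3.0 | 200 | 12.7 | 0.063 |
| 2 | 0.045 | 1.35 | 36 | 767* | 120 | 0.156 |
| 4 | 0.041 | 1.37 | 64.9 | 2269* | 252 | 0.111 |
| 7 | 0.07 | 1.46 | 196 | 6400 | 977 | 0.153 |

We make four assumptions.

- **(H1)** The lattice and the holder have one temperature $T(t)\in[T_0,T_1]$. Heat leaves only through the link, at a rate $J=F(T)$ with $F(T_0)=0$.
- **(H2)** The system is in equilibrium at $T_1$ at $t=0$, and at $T_0$ once the last exponential has decayed.
- **(H3)** The conductance $K=F'$ is positive, and $\kappa=d\ln K/d\ln T$ lies between 0 and 3. This covers metallic and phonon links.
- **(H4)** The equilibrium heat capacity $C(T)$ is positive and does not increase between $T_0$ and $T_1$.

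The first two are the premises of the published determination. The last holds for a Schottky tail.

Let $U(T)$ be the equilibrium energy of sample and holder at fixed field. The heat still to be released at time $t$ is $W(t)=\int_t^\infty J\,dt'$. Energy conservation gives

$$W_0\equiv W(0)=U(T_1)-U(T_0)=\bar C\,\Delta T, \tag{4}$$

where $\bar C$ is the mean of $C$ over the step. We also define the time

$$m=W_0/F(T_1). \tag{5}$$

By (H3), $K(T)$ lies between $1/R$ and $(T/T_0)^3/R$. Integrating, with $\Delta T/T_0=10/92$, gives

$$\theta\le RF(T)/\Delta T\le\theta+0.18\,\theta^2. \tag{6}$$

## 3. Results and Discussion

### 3.1 Thermodynamic bounds

A body with a large heat capacity cannot lose nearly all its excess heat quickly through a weak link. The following two statements make this quantitative.

**Bound I.** *Assume (H1)–(H4) and $\Delta T\le0.4\,T_1$. Whatever the internal dynamics,*

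$$\frac{W(t)}{W_0}\ge\frac{2m-t}{2m+t}. \tag{7}$$

**Bound II.** *Suppose in addition that $T(t)$ does not increase and that the slow excitations are TLS with fixed splittings. For any distribution of splittings, and any dependence of their relaxation rates on temperature or time,*

$$\frac{W(t)}{W_0}\ge e^{-t/m}. \tag{8}$$

*Proof of Bound I.* Let $T_e(W)$ be the temperature of the equilibrium state with energy $U(T_0)+W$, and put $\Phi(W)=F(T_e(W))$. The derivative $\Phi'=K/C$ does not decrease, so $\Phi$ is convex. Since $\Phi(0)=0$ and $\Phi(W_0)=W_0/m$,

$$\Phi(W)\le W/m\qquad(0\le W\le W_0). \tag{9}$$

By the Clausius inequality, the entropy lost up to time $t$ is at most $\int_0^t(J/T)\,dt'$. The entropy at time $t$ is at most that of the equilibrium state with the same energy. Hence

$$\int_0^t\frac{J}{T}\,dt'\ge\int_{W(t)}^{W_0}\frac{dW'}{T_e(W')}.$$

Let $Q=W_0-W(t)$. We may assume $Q>0$, since Eq. (7) is otherwise trivial. Define $H$ by $H(F(T))=1/T_0-1/T$. Subtracting both sides from $Q/T_0$ gives

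$$\int_0^t J\,H(J)\,dt'\le\int_{W(t)}^{W_0}H(\Phi(W'))\,dW'. \tag{10}$$

We have $H'=1/(T^2K)$, so $H$ is increasing and concave. Moreover,

$$(JH)''=H'\left[2-\frac{(2+\kappa)J}{TK}\right]\ge0,$$

because $J\le K(T)(T-T_0)\le0.4\,TK$ and $\kappa\le3$.

By Jensen's inequality, the left side of Eq. (10) is at least $Q\,H(Q/t)$. By Eq. (9) and Jensen's inequality for $H$, the right side is at most $Q\,H\big((W_0+W(t))/2m\big)$. Since $H$ is increasing,

$$\frac{W_0-W(t)}{t}\le\frac{W_0+W(t)}{2m},$$

which is Eq. (7). ∎

*Proof of Bound II.* The upper-level population of a TLS obeys $\dot p=-\Gamma(t)[p-p_{eq}(T)]$ with $\Gamma\ge0$. The difference $y=p-p_{eq}$ vanishes at $t=0$ and satisfies

$$\dot y=-\Gamma y-p_{eq}'(T)\,\dot T\ge-\Gamma y.$$

Thus $y\ge0$ for every TLS, and the total energy is at least $U(T(t))$. This means $T(t)\le T_e(W(t))$. Equation (9) then gives $-\dot W=F(T)\le W/m$, and integration gives Eq. (8). ∎

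Equation (8) is an equality for a sample in internal equilibrium with constant $C/K$. It has the form of a known inequality of reliability theory [11]. The use of convexity to bound dissipation in the first proof is a standard device of finite-time thermodynamics [12].

We now apply the bounds at 7 T, using only Eq. (1). Put $M=R\bar C$. The area of the tail is $0.03\times6400=192$ s, and the nonlinearity of the link adds less than 1 s. Therefore $W(t_{in})/W_0\le(193\ \mathrm{s})/M$. Equation (6) gives $m\ge M/1.18$, and $1.18\,t_{in}=7434$ s. With $M$ in seconds, the bounds become

$$\frac{193}{M}\ge\frac{2M-7434}{2M+7434},\qquad \frac{193}{M}\ge e^{-7434/M}.$$

The left sides decrease with $M$ and the right sides increase. The first inequality fails at $M=4090$ and the second at $M=2790$. Dividing by $\tau$,

$$\bar C<0.64\,C_{app}\ \ \text{(any dynamics)},\qquad \bar C<0.44\,C_{app}\ \ \text{(any TLS ensemble)}. \tag{11}$$

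The published $T^{-2}$ law means $\bar C=(T_0/T_1)\,C_{app}=0.90\,C_{app}$. It violates both bounds by a wide margin. To satisfy even Bound I, about 1.9 mK would have to remain at $t_{in}$. The observed remainder is 0.3 mK, with a noise of 0.01 mK.

### 3.2 Meaning of the last exponential

To locate the error, we linearize about $T_0$ and write $\delta T=T-T_0$. Let the internal states, with energies $E$, obey any finite, irreducible master equation with detailed balance. Interacting and multilevel excitations are included.

If $L$ is the generator and $\pi$ the equilibrium distribution, then

$$\delta\dot p=L(\delta p-\delta T\,\partial_T\pi),\qquad \partial_T\pi=\pi\,\frac{E-\langle E\rangle}{k_BT_0^2}.$$

Detailed balance gives eigenvectors $\pi\psi_j$ with eigenvalues $-1/s_j$, where the $\psi_j$ are orthonormal with weight $\pi$. Modes with $E_j=\langle E\psi_j\rangle=0$ are not driven and carry no energy. For the others, write $\delta p=\pi\sum_jE_jx_j\psi_j/(k_BT_0^2)$. One obtains the standard form (see [13])

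$$s_j\dot x_j=\delta T-x_j,\qquad \sum_{j=0}^N C_j\dot x_j=-\frac{\delta T}{R}, \tag{12}$$

with $C_j=E_j^2/(k_BT_0^2)>0$ for $j\ge1$. The term $j=0$ is the lattice, with $s_0=0$ and $C_0>0$. Merging equal times, we have $0=s_0<\dots<s_N=s_{max}$ and $C=\sum_jC_j$. The $s_j$ are the intrinsic relaxation times of the sample.

With $x_j(0)=\Delta T$, the Laplace transform of $\theta$ is

$$\hat\theta(z)=\frac{R\,\mathcal C(z)}{1+zR\,\mathcal C(z)},\qquad \mathcal C(z)=\sum_j\frac{C_j}{1+zs_j}. \tag{13}$$

Its poles $z=-1/\tau_k$ solve

$$R\sum_j\frac{C_j}{\tau_k-s_j}=1. \tag{14}$$

Between consecutive $s_j$, the left side decreases from $+\infty$ to $-\infty$. Above $s_{max}$, it decreases from $+\infty$ to 0. Each interval thus contains one root, which accounts for all $N+1$ poles. This is the familiar interlacing property of RC networks. Taking residues,

$$\theta(t)=\sum_ka_ke^{-t/\tau_k},\qquad \frac1{a_k}=R\,\tau_k\sum_j\frac{C_j}{(\tau_k-s_j)^2}>0. \tag{15}$$

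We have $\sum_ka_k=1$ and $\sum_ka_k\tau_k=\hat\theta(0)=RC$. The largest root is $\tau$, and its amplitude is $a$. There are three consequences.

**(i) The apparent heat capacity overcounts the slow excitations.** Multiplying Eq. (14) by $\tau/R$ gives

$$C_{app}=\sum_j\frac{C_j}{1-s_j/\tau}. \tag{16}$$

In the last exponential, $x_j=\delta T/(1-s_j/\tau)$. The excess temperatures decay together but are not equal, so an exponential decay does not imply internal equilibrium.

**(ii) The amplitude $a$ measures how much the link controls $\tau$.** Precisely,

$$\frac{\partial\ln\tau}{\partial\ln R}=a,\qquad (1-a)\,\tau\le s_{max}<\tau. \tag{17}$$

The first relation follows by differentiating Eq. (14) and using Eq. (15). For the second, note that the positive weights $RC_j/(\tau-s_j)$ sum to one. By Eq. (15), $1/a$ is the average of $\tau/(\tau-s_j)$ with these weights. Hence $1/a\le\tau/(\tau-s_{max})$. Equality is approached for one slow reservoir and $C_0\to0$.

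At 7 T, $a\le0.08$ places $s_{max}$ between 5800 and 6400 s. The sample therefore has an internal time more than four times the 1370 s identified as the longest in [1].

**(iii) The heat capacity is bounded on both sides.** The sum rule gives $RC\ge a\tau$. For $t\le t_{in}$, Jensen's inequality applied to Eq. (15) gives $\theta(t)\le\theta_{in}^{\,t/t_{in}}$, where $\theta_{in}=\theta(t_{in})$. For later times, $\theta(t)\le\theta_{in}e^{-(t-t_{in})/\tau}$. Integrating,

$$a\le\frac{C}{C_{app}}\le\theta_{in}+\frac{t_{in}}{\tau}\,\frac{1-\theta_{in}}{\ln(1/\theta_{in})}. \tag{18}$$

In linear response, the ratio at 7 T thus lies between 0.07 and 0.31.

### 3.3 Equilibrium heat capacity

#### 3.3.1 Schottky contribution

The full curves give a value for $\bar C$. Equations (4) and (6), which do not assume linear response, yield

$$I\le R\bar C\le I+0.18\int_0^\infty\theta^2dt,\qquad I=\int_0^\infty\theta\,dt. \tag{19}$$

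We use Eq. (3) only as a representation of the measured temperature. Its area is

$$I=a\tau+(1-a)\,\tau_m\,e^{w^2/2}. \tag{20}$$

At 7 T this is $448+529=977$ s, or 15% of $\tau$, in agreement with Eqs. (11) and (18). This ratio needs no calibration of the link.

Table 2 lists $\bar c=I/(nR)$. The errors combine 10% on $\tau_m$ and on $w$ with 20% that we assign to $a\tau$, all treated as independent. Using the lower branch at 2 and 4 T would reduce those entries by 7% and 3%.

The zero-field entry is the least certain. With our $R$, its $\tau=200$ s corresponds to a value between the two branches. Scaling either published $c_0$ by $I/\tau$ gives 8 or 26 mJ/(mol K).

**Table 2.** Heat capacities averaged over 92–102 mK, in mJ/(mol K). The published values are Eq. (2) multiplied by $T_0/T_1$.

| $B$ (T) | Published | From released heat | Nuclei of sample | Nuclei of sample and grease |
|---|---|---|---|---|
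| 0 | 108 or 364 | about 19 | – | – |
| 2 | 1050 | 182 ± 29 | 90 | 125 |
| 4 | 3106 | 383 ± 59 | 360 | 499 |
| 7 | 8762 | 1480 ± 230 | 1104 | 1528 |

A weighted straight line in $B^2$ through the three points in field has slope $23\pm4$ mJ/(mol K T²) and intercept $78\pm37$ mJ/(mol K). Fixing the intercept at 19 gives a slope of $28\pm3$. In both cases the scatter is 1.6 times the errors. We enlarge the error accordingly and adopt

$$\bar\alpha=25\pm6\ \mathrm{mJ/(mol\,K\,T^2)}. \tag{21}$$

The published value for the same step is $\alpha T_0/T_1=171$ mJ/(mol K T²).

Two systematic effects can raise our value slightly.

*Nonlinearity of the link.* From Eq. (3) and $uv/(u+v)\le\sqrt{uv}/2$,

$$\int_0^\infty\theta^2dt\le\tfrac12(1-a)^2\tau_me^{w^2/4}+2a(1-a)\tau_me^{w^2/2}+\tfrac12a^2\tau.$$

This is below $0.3\,I$ for each row of Table 1. The correction in Eq. (19) is therefore under 6%.

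*Finite heating time.* According to [3], the heater was on for $2t_{in}$, so (H2) holds only approximately. In linear response, each $a_k$ is then multiplied by $1-e^{-2t_{in}/\tau_k}$. At 7 T this factor is at least 0.86, so the correction is under 17%.

Together, these effects could raise Eq. (21) to about 31.

We now compare with the nuclear Zeeman term. For nuclei of spin $I_i$ and gyromagnetic ratio $\gamma_i$, with $\nu_i$ of them per formula unit,

$$c_N=\frac{\lambda B^2}{T^2},\qquad \lambda=N_Ak_B\sum_i\nu_i\,\frac{I_i(I_i+1)}{3}\left(\frac{\hbar\gamma_i}{k_B}\right)^2. \tag{22}$$

The formula unit $(\mathrm{C_{10}H_{12}S_4})_2\mathrm{Br}$ contains 24 protons, with $\hbar\gamma/k_B=2.043$ mK/T. The high-temperature form (22) is accurate to 1% at 7 T and 92 mK. The protons contribute 208.3 μJ K/(mol T²) to $\lambda$, bromine 3.0, and the rare isotopes 0.1. Averaging over the step,

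$$\bar\alpha_N=\frac{\lambda}{T_0T_1}=22.5\ \mathrm{mJ/(mol\,K\,T^2)}. \tag{23}$$

The grease, counted as CH₂, adds 9.4 protons per formula unit. If they all relax during the experiment, Eq. (23) becomes 31.2.

Equations (21) and (23) agree without an adjustable parameter. The remainder available for solitons is $2.5\pm6$ mJ/(mol K T²), or about 8 with both systematic corrections at their maximum. The published value left a remainder of 149.

The large number of TLS and their very small moment are also explained. There are 24 protons per formula unit. Their splitting at 4 T is 8.2 mK, below the upper limit of 52 mK found in [1].

#### 3.3.2 Metastable branches

All amplitudes in Table 1 are below 0.1. For such curves, Eq. (17) shows that $C_{app}$ equals $s_{max}/R$ to within 10%. If this holds on both branches, their ratio $404/120=3.4$ is a ratio of internal relaxation times. It is indeed close to the ratio of the zero-field Arrhenius prefactors of $t_{in}$, which is $2.8\ \mathrm{s}/0.7\ \mathrm{s}=4$ [2].

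The history dependence is thus real, but the two values of $c_0$ do not measure a difference in entropy. A smaller difference in the true heat capacity remains possible. Determining it requires the area of a zero-field curve on each branch.

#### 3.3.3 Dynamical properties

The long internal time does not depend on linearizing the whole step. Equation (16) needs linearity only in the tail, where $\delta T/T_0<0.4\%$. It implies $C_{app}\le C(T_0)/(1-s_{max}/\tau)$, or

$$s_{max}\ge\tau-RC(T_0). \tag{24}$$

At 7 T, $RC(T_0)\simeq(T_1/T_0)\,I\simeq1100$ s, so $s_{max}>5000$ s.

We turn to the field dependence. Equation (13) can be solved for $\mathcal C(z)$. At fixed $R$, it follows that $\theta$ depends on time and field only through $t/B^2$ if and only if

$$\mathcal C(z;B)=B^2f(zB^2) \tag{25}$$

for some function $f$. This means $C_j\propto B^2$ and $s_j\propto B^2$, so that the internal conductances $C_j/s_j$ are independent of field.

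Nuclear spins relaxed by slow fluctuations have this property. Consider a group of protons in a transverse local field with mean square $b_j^2$ and exponential correlation time $\tau_{c,j}$. The standard relaxation rate [14] is

$$\frac1{s_j}=\frac{\gamma^2b_j^2\,\tau_{c,j}}{1+\gamma^2B^2\tau_{c,j}^2}.$$

Above 2 T, the condition $\gamma B\tau_{c,j}\gg1$ requires only $\tau_{c,j}\gg2$ ns. For activated fluctuations, $\tau_{c,j}=\tau_{\infty,j}\,e^{E_a/k_BT}$, we then have

$$s_j=\frac{\tau_{\infty,j}}{b_j^2}\,B^2\,e^{E_a/k_BT}. \tag{26}$$

Assume that the fluctuations do not depend on $B$, that the groups exchange energy only through the lattice, and that the Zeeman term dominates the heat capacity. Equations (22) and (26) then give Eq. (25) for any distribution of $b_j$ and $\tau_{c,j}$.

Every time read from the cooling curve is consequently $B^2$ times a function of temperature. Its Arrhenius slope is independent of field, and so are $a$ and $w$. This is the behavior reported at high field [1, 3]: $\tau$, $t_{in}$ and $\tau_m$ all grow as $B^2$, while the shape of the curve changes little.

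The prefactors of several seconds need not be attempt times. For an illustrative $b=1$ mT, the slowest time corresponds to $\tau_\infty\approx0.6$ μs.

## 4. Discussion

These conclusions rest on different amounts of input. The exclusion of the published value, Eq. (11), uses only (H1)–(H4), the size of the step and the three numbers in Eq. (1). The corrected value, Eq. (21), also uses the fits of [3] and the link resistance implied by [1]. It includes the sample holder. As in any calorimetric measurement, excitations that stay frozen throughout the run are not counted.

The identification with protons is an inference from the absolute magnitude, the field dependence and the scaling of the relaxation times. It has not been checked by a spin-sensitive measurement. Equation (22) also treats the methyl protons as independent spins, which holds if the rotational tunnel splitting is small compared with $k_BT$. Complete conversion to the spin-3/2 species would raise their contribution by a factor 5/3. The fluorine nuclei of the Teflon ribbons, whose mass is not given, could also contribute.

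We have not identified the fluctuations in Eq. (26), or the small zero-field term. Pinning defects of the SDW [5] remain candidates for both. They could relax the protons and carry the field history while holding little of the heat.

The numerical fits are published only for 92 mK, so we cannot reassess the temperature dependence. Between 92 and 300 mK, however, $e^{0.5\,\mathrm{K}/T}$ changes by the same factor as $T^{-3.2}$. An activated internal time divided by $R\propto1/T$ can therefore roughly imitate a $T^{-2}$ law.

Three tests follow from the analysis:

1. Integrating the existing curves at other temperatures should give the field-dependent term (22), plus that of the holder.
2. Halving $R$ at 7 T and 92 mK should leave $\tau$ between 5800 and 6400 s, by Eq. (17). The relation $\tau=RC$ predicts 3200 s.
3. Full deuteration should reduce the $B^2$ term of the sample by a factor of 13.

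The same method was applied in [3] to Sr₁₄Cu₂₄O₄₁ and Sr₂Ca₁₂Cu₂₄O₄₁, where $a=0.12$ and 0.19. By Eqs. (16) and (17), heat capacities obtained from those time constants also need to be re-evaluated.

## Conclusions

Under the assumptions of the original measurement, the accepted equilibrium heat capacity of (TMTTF)₂Br at 7 T is incompatible with the second law. The time constant from which it was obtained is essentially an internal relaxation time.

The released heat gives a $B^2$ term about seven times smaller, $25\pm6$ mJ/(mol K T²) between 92 and 102 mK. This agrees with the nuclear Zeeman value of 22.5, so the data do not require several solitons per unit cell. Relaxation of the same nuclei by slow, activated fluctuations gives the observed $B^2$ prefactor and field-independent activation energy.

## References

1. S. Sahling, J.C. Lasjaunias, R. Mélin, P. Monceau and G. Reményi, Eur. Phys. J. B **59**, 9 (2007); arXiv:0708.0540.
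2. R. Mélin, J.C. Lasjaunias, S. Sahling, G. Reményi and K. Biljaković, Phys. Rev. Lett. **97**, 227203 (2006).
3. S. Sahling, G. Reményi, J.E. Lorenzo, P. Monceau, V.L. Katkov and V.A. Osipov, Phys. Rev. B **94**, 144107 (2016); arXiv:1610.03683.
4. P. Monceau, Adv. Phys. **61**, 325 (2012).
5. A.I. Larkin, Sov. Phys. JETP **78**, 971 (1994); Yu.N. Ovchinnikov, K. Biljaković, J.C. Lasjaunias and P. Monceau, Europhys. Lett. **34**, 645 (1996).
6. R. Bachmann et al., Rev. Sci. Instrum. **43**, 205 (1972).
7. J.P. Shepherd, Rev. Sci. Instrum. **56**, 273 (1985).
8. H. Tsujii, B. Andraka, K.A. Muttalib and Y. Takano, Physica B **329–333**, 1552 (2003).
9. B. Andraka and Y. Takano, Rev. Sci. Instrum. **67**, 4256 (1996); A. Khansili et al., arXiv:2302.04442.
10. Y.H. Kim, N. Kaur, B.M. Atkins, N.S. Dalal and Y. Takano, Phys. Rev. Lett. **103**, 247201 (2009).
11. B. Klefsjö, Naval Res. Logist. Quart. **29**, 331 (1982).
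12. P. Salamon, A. Nitzan, B. Andresen and R.S. Berry, Phys. Rev. A **21**, 2115 (1980).
13. J.K. Nielsen and J.C. Dyre, Phys. Rev. B **54**, 15754 (1996).
14. N. Bloembergen, E.M. Purcell and R.V. Pound, Phys. Rev. **73**, 679 (1948); C.P. Slichter, *Principles of Magnetic Resonance*, 3rd ed. (Springer, 1990), Ch. 5.
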